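\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Obs}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\Succ}{\mathsf{Succ}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Ok}{\mathsf{Ok}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\best}{\mathsf{best}}
\newcommand{\bad}{\mathsf{bad}}
\newcommand{\Almost}{\textsc{Almost}}
\newcommand{\EXP}{\textsc{Exptime}}
\newcommand{\head}[1]{\medskip\noindent\emph{#1.}}

\title{Almost Winning in CoB\"uchi Games with Imperfect Information}
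\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider games on graphs in which Player~1 sees only observations of the
states, Player~2 sees everything, and the objective is a property of the
observations. Chatterjee, Doyen, Henzinger, and Raskin showed that winning
with probability~1 is \EXP-complete for B\"uchi objectives, and left the
coB\"uchi case open. Even its decidability has remained unknown. We obtain two
main results. First, the problem is \EXP-complete for coB\"uchi objectives,
and more generally for parity objectives with priorities $0,1,2$, also when
transitions are stochastic. Player~1 needs to remember only a linear order on
the states that she considers possible. Second, this is the exact border: the
problem is undecidable for every $\omega$-regular objective that no
deterministic parity automaton with priorities $0,1,2$ recognizes. For games
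with $n$ states, our bound $2^{O(n\log n)}$ on memory is optimal, and so is our
bound $2^{O(n\log n)}$ on time under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

A controller that reads a plant through sensors does not know the state of the
plant. The synthesis of such a controller amounts to solving a game of
\emph{imperfect information} on a graph~\cite{Reif84}. Player~1, the
controller, chooses letters on the basis of past observations, and Player~2
resolves the nondeterminism with full knowledge of the play. Randomization
helps Player~1 in these games, so one distinguishes \emph{sure} winning from
\emph{almost} winning, that is, winning with probability~1.

Chatterjee, Doyen, Henzinger, and Raskin~\cite{CDHR07} studied such games for
objectives defined on the observations. They solved sure winning for all
$\omega$-regular objectives. For almost winning they treated B\"uchi
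objectives: the problem is \EXP-complete, and it suffices for Player~1 to
remember her \emph{knowledge}, the set of states in which the game may be. They
asked whether these two results hold for coB\"uchi
objectives~\cite[Section~4.2]{CDHR07}. If the coB\"uchi condition refers to
hidden states, then the problem is undecidable~\cite{BGB12}. For observable
conditions, which are the subject of the question, Doyen and
Soullard~\cite{DS24} recorded in 2024 that decidability was still open.

We answer both questions and classify all $\omega$-regular objectives. First,
we consider the objective ``visit $F$ finitely often or visit $T$ infinitely
often'', where $F$ is observable and $T$ is arbitrary. It covers B\"uchi and
coB\"uchi objectives, and parity objectives with priorities $0,1,2$. We show
that almost winning is \EXP-complete, with no restriction on strategies and
with stochastic transitions allowed. We give a fixed-point algorithm on
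antichains, and a second algorithm that runs in time $2^{O(n\log n)}$ times a
polynomial, for games with $n$ states (Theorems~\ref{thm:symbolic}
and~\ref{thm:time}).

The main step is to bound the memory. We measure a strategy by a vector of real
values, one for each state in the knowledge. There may be infinitely many such
vectors. However, each of them can be replaced by a random choice among the
\emph{lexicographically} maximal ones, in such a way that every state that may
lose value may also gain value. There is one lexicographic maximum for each
ordering of the knowledge, so only finitely many values remain, and gains
cannot go on forever. Thus Player~1 can win by remembering an ordering of her
knowledge (Theorem~\ref{thm:order}).

Second, we prove matching lower bounds, in the nonstochastic model
of~\cite{CDHR07}. Every $\omega$-regular objective beyond priorities $0,1,2$
has an undecidable almost-winning problem (Theorem~\ref{thm:border}). CoB\"uchi
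objectives require memory $2^{\Omega(n\log n)}$, so the knowledge alone does
not suffice (Theorem~\ref{thm:memory}). Under the Exponential Time Hypothesis,
the exponent $n\log n$ in the running time cannot be lowered
(Theorem~\ref{thm:eth}).

Section~2 fixes the model. Section~3 constructs the strategies, Section~4
derives the algorithms, and Section~5 contains the lower bounds.

\head{Related work}
The B\"uchi result of~\cite{CDHR07} has been extended to stochastic games in
which both players have imperfect information~\cite{BGG17}, and to more general
information structures~\cite{DS24}. For parity objectives, almost winning is
\EXP-complete if Player~1 is \emph{required} to use finite memory, both in
partially observable Markov decision processes (POMDPs)~\cite{CCT16} and in
games~\cite{CDNV14}. These results do not decide whether an unrestricted
winning strategy exists. Belly et al.~\cite{BFGHPV25} found the same border
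between priorities $0,1,2$ and $1,2,3$ for a different class, the weakly
revealing POMDPs. There the state is almost surely revealed infinitely often,
there is no adversary, and the knowledge suffices as memory in the decidable
case.

Several of our tools are borrowed. Balancing a possible loss by a possible gain
is familiar from concurrent games~\cite{dAH00}, and is close to the gadgets
of~\cite{CDNV14}. Antichains of rank functions appear in~\cite{FJR09}. Our
undecidability proof is a routine combination of the value-1
problem~\cite{GO10}, used similarly in~\cite{BFGHPV25}, with the simulation of
coins by the players~\cite{CDGH15} and the structure of deterministic
automata~\cite{Wag79,NW98}. The other two lower bounds adapt Michel's automata
(see~\cite{Lod99}) and the encoding of assignments by linear
orders~\cite{CPPST24}.

\section{Definitions}

Let $\dist(A)$ be the set of probability distributions on a finite set $A$, and
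let $\Supp(\mu)$ be the support of $\mu\in\dist(A)$. A \emph{game structure}
$G=\langle L,l_0,\Sigma,\Delta,\Obs,\gamma\rangle$ has finite sets $L$ of
states, $\Sigma$ of letters, and $\Obs$ of observations, and an initial state
$l_0$. The nonempty sets $\gamma(o)$, for $o\in\Obs$, partition $L$. For
$\ell\in L$ and $\sigma\in\Sigma$, the set
$\Delta(\ell,\sigma)\subseteq\dist(L)$ is finite and nonempty. We call $G$
\emph{nonstochastic} if all these distributions are Dirac. This is the model
of~\cite{CDHR07}. We write $n=|L|$, and $|G|$ for the size of the description
of $G$.

\head{Plays}
In a round that starts in $\ell$, Player~1 chooses a letter $\sigma$, then
Player~2 chooses $\mu\in\Delta(\ell,\sigma)$, and the next state is drawn from
$\mu$. This produces a \emph{play} $\ell_0\sigma_0\ell_1\sigma_1\ldots$ The
\emph{observation sequence} of a prefix is obtained by replacing each state by
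its observation.

A \emph{knowledge set} is a nonempty subset $s$ of some $\gamma(o)$. Let
$\Post_\sigma(s)$ be the union of the sets $\Supp(\mu)$ for $\ell\in s$ and
$\mu\in\Delta(\ell,\sigma)$. Let $\Succ(s,\sigma)$ be the family of nonempty
sets of the form $\Post_\sigma(s)\cap\gamma(o')$. If the \emph{knowledge} of
Player~1 is $s$, and she plays $\sigma$ and observes $o'$, then her new
knowledge is $\Post_\sigma(s)\cap\gamma(o')$.

\head{Strategies}
A strategy $\alpha$ of Player~1 maps each sequence
$o_0\sigma_0\ldots o_i$ to a distribution on $\Sigma$. Its \emph{residual}
after $o\sigma$ is $\alpha^{o\sigma}(\tau)=\alpha(o\sigma\tau)$, and residuals
after longer sequences are obtained by iteration. A strategy $\beta$ of
Player~2 maps a prefix ending in $\ell$, together with a letter $\sigma$, to a
distribution on $\Delta(\ell,\sigma)$. We write $\Pr_\ell^{\alpha,\beta}$ and
$\mathbb{E}_\ell^{\alpha,\beta}$ for the resulting probability and expectation
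from $\ell$.

A strategy with \emph{memory} $M$, a finite set, is given by an initial
distribution on $M$, a choice function $M\to\dist(\Sigma)$, and an update
function $M\times\Sigma\times\Obs\to\dist(M)$. Thus, as in~\cite{BGG17}, updates
may be randomized. The memory is hidden from Player~2. By Kuhn's theorem, any
such use of private randomness is equivalent to a strategy as defined above.

\head{Objectives}
A set of states is \emph{observable} if it is a union of sets $\gamma(o)$. For
an observable set $F\subseteq L$ and an arbitrary set $T\subseteq L$, let
\[
\Pair(F,T)=\{\text{plays that visit $F$ finitely often or $T$ infinitely often}\}.
\]
B\"uchi objectives are the case $F=L$, and coB\"uchi objectives are the case
$T=\emptyset$. A parity condition requires that the least priority seen
infinitely often be even. If the observations have priorities $0,1,2$, then it
is $\Pair(F,T)$, where $T$ and $F$ consist of the states with priorities $0$
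and $1$, respectively.

\head{Almost winning}
A strategy $\alpha$ is \emph{almost winning} for an objective $\phi$ from a
knowledge set $s$ if $\Pr_\ell^{\alpha,\beta}(\phi)=1$ for all $\ell\in s$ and
all $\beta$. The \emph{almost-winning problem} asks whether such a strategy
exists from $\{l_0\}$.

\begin{exa}
Take one letter and three states $\bad,x,y$, where $x$ and $y$ share an
observation, and let $F=\{\bad\}$ and $T=\emptyset$. The state $x$ is
absorbing. From $\bad$ the game moves to $x$ or $y$, and from $y$ it moves to
$y$ or $\bad$, each with probability $\frac12$. Player~1 almost wins, because
$x$ is reached almost surely. Yet her knowledge is never $\{x\}$, and she always
considers another visit to $\bad$ possible. So almost winning does not amount
to reaching a knowledge set from which $F$ can surely be avoided.
\end{exa}

\section{Almost Winning}

Throughout Sections~3 and~4 we fix $G$ and $\Pair(F,T)$. Let $\W$ be the family
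of knowledge sets from which Player~1 has an almost-winning strategy. We first
define finite certificates for membership in $\W$, and then show that one
always exists.

\subsection{Certificates}

A \emph{ranking} is a function $f:s\to\mathbb{R}$ whose domain $\dom(f)=s$ is a
knowledge set. An \emph{option} for $s$ is a pair $e=(\sigma,g)$ with
$\sigma\in\Sigma$ and $g:\Post_\sigma(s)\to\mathbb{R}$. Its \emph{successors}
are the rankings $g|_t$ for $t\in\Succ(s,\sigma)$. The option is \emph{over} a
set $X$ of rankings if all its successors belong to $X$.

Given $f$ and $e$, a state $\ell\in s$, and $\mu\in\Delta(\ell,\sigma)$, we say
that $\mu$ \emph{raises} $\ell$ if $g(\ell')>f(\ell)$ for some
$\ell'\in\Supp(\mu)$, and that $\mu$ \emph{keeps} $\ell$ if
$g(\ell')\ge f(\ell)$ for all $\ell'\in\Supp(\mu)$. Let
\begin{align*}
\Up(f,e)&=\{\ell\in s\mid\text{every $\mu\in\Delta(\ell,\sigma)$ raises $\ell$}\},\\
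\Ok(f,e)&=\{\ell\in s\mid\text{every $\mu\in\Delta(\ell,\sigma)$ raises or keeps $\ell$}\}.
\end{align*}
A finite nonempty set $E$ of options is \emph{admissible} for $f$ if every
$\ell\in s\setminus T$ satisfies at least one of the following:
\begin{itemize}
\item[(A1)] $\ell\in\Up(f,e)$ for some $e\in E$;
\item[(A2)] $\ell\notin F$, and $\ell\in\Ok(f,e)$ for all $e\in E$.
\end{itemize}
A \emph{certificate} is a finite set $X$ of rankings such that every $f\in X$
has an admissible set $E(f)$ of options over $X$.

A certificate is played as follows. Player~1 holds a ranking $f\in X$. She
draws an option $(\sigma,g)$ from a fixed distribution with support $E(f)$ and
plays $\sigma$. When she observes $o$, she replaces $f$ by the restriction of
$g$ to $\gamma(o)$.

\begin{lem}\label{lem:sound}
Started with any $f_0\in X$, this strategy is almost winning from $\dom(f_0)$.
\end{lem}

\begin{proof}
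Fix an initial state in $\dom(f_0)$ and a strategy of Player~2. The current
state $\ell$ always lies in the domain of the current ranking $f$. Call
$(f,\ell)$ a \emph{configuration}, of rank $f(\ell)$. Each round is described by
a tuple $(f,\ell,e,\mu)$ from a finite set. A configuration or a tuple is
\emph{recurrent} if it occurs infinitely often. By the conditional
Borel--Cantelli lemma, almost surely:
\begin{itemize}
\item[(a)] if $(f,\ell)$ is recurrent and $e\in E(f)$, then $(f,\ell,e,\mu)$ is
recurrent for some $\mu$;
\item[(b)] if $(f,\ell,e,\mu)$ is recurrent, then so is the configuration that
results from each $\ell'\in\Supp(\mu)$.
\end{itemize}
Consider an outcome that satisfies (a) and (b) and visits $T$ finitely often.
Let $r$ be the largest rank of a recurrent configuration, and let $(f,\ell)$ be
recurrent of rank $r$. Then $\ell\notin T$. By (b), in no recurrent tuple
$(f,\ell,e,\mu)$ does $\mu$ raise $\ell$. By (a), condition (A1) fails for
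$\ell$, so (A2) holds. Hence $\ell\notin F$, and $\mu$ keeps $\ell$ in every
recurrent tuple $(f,\ell,e,\mu)$.

From some round on, only recurrent tuples occur. At a later round the rank is
$r$. From then on the rank remains $r$, and $F$ is not visited.
\end{proof}

\subsection{Lexicographically optimal strategies}

\head{Safe strategies}
A strategy $\alpha$ is \emph{safe} from $s\in\W$ if the knowledge, starting
from $s$, belongs to $\W$ after every possible observation sequence whose
letters all have positive probability under $\alpha$. The residual of a safe
strategy after such a sequence is safe from the new knowledge.

An almost-winning strategy from $s$ is safe from $s$. Indeed, suppose that such
a sequence leads to knowledge $t$. For each $\ell'\in t$, Player~2 can produce
this sequence and end in $\ell'$ with positive probability, from a suitable
state of $s$. Since the objective does not depend on finite prefixes, the
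residual strategy is almost winning from $t$.

The strategies of Player~1 form a countable product of simplices, which is
compact. A violation of safety is witnessed by finitely many probabilities
being positive. Hence, for $s\in\W$, the strategies that are safe from $s$ form
a nonempty compact set.

\head{Values}
For a play $\ell_0\sigma_0\ell_1\ldots$, let $N\in\mathbb{N}\cup\{\infty\}$ be
the number of indices $i$ such that $\ell_i\in F$ and
$\ell_0,\dots,\ell_i\notin T$. With $2^{-\infty}=0$, define
\[
\val_\alpha(\ell)=\inf_\beta\ \mathbb{E}_\ell^{\alpha,\beta}\bigl[2^{-N}\bigr].
\]
For $\ell\in T$ the value is $1$. Let $c_\ell=\frac12$ if $\ell\in F$, and
$c_\ell=1$ otherwise. Player~2 sees the letter before he moves, and can continue
almost optimally from each successor. Therefore, for
$\ell\in\gamma(o)\setminus T$,
\begin{equation}\label{eq:step}
\val_\alpha(\ell)=c_\ell\sum_{\sigma\in\Sigma}\alpha(o)(\sigma)
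\min_{\mu\in\Delta(\ell,\sigma)}\sum_{\ell'\in L}\mu(\ell')\,
\val_{\alpha^{o\sigma}}(\ell').
\end{equation}
Let $N_h$ count only the indices $i\le h$. Then $\val_\alpha(\ell)$ is the
infimum, over $\beta$ and $h$, of
$\mathbb{E}_\ell^{\alpha,\beta}[2^{-N_h}]$, which is continuous in $\alpha$. So
$\val_\alpha(\ell)$ is upper semicontinuous in $\alpha$. On any nonempty compact
set of strategies, its maximizers therefore form a nonempty compact set. For
$\ell\in s\in\W$, let $\best_s(\ell)$ be the maximum of $\val_\alpha(\ell)$ over
the strategies that are safe from $s$.

The next lemma uses that Player~1 sees the visits to $F$ and can start afresh
at each of them.

\begin{lem}\label{lem:positive}
For all $s\in\W$ and $\ell\in s$, we have $\best_s(\ell)>0$.
\end{lem}

\begin{proof}
Call a pair $(s,\ell)$ with $\ell\in s\in\W$ \emph{null} if $\best_s(\ell)=0$.
The state of a null pair is not in $T$. For $t\in\W$, let $\alpha_t$ choose
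$\ell\in t$ uniformly at random and then follow a safe strategy that attains
$\best_t(\ell)$. This strategy is safe from $t$, and
$\val_{\alpha_t}(\ell)\ge\best_t(\ell)/n$ for all $\ell\in t$. Choose
$\eta\in(0,1]$ such that $\val_{\alpha_t}(\ell)\ge\eta$ for all pairs $(t,\ell)$
that are not null.

Let $(s,\ell)$ be null, let $\alpha$ be safe from $s$, and let $\delta>0$. Let
$\theta$ be the least $i\ge1$ with $\ell_i\in F$. We claim that from $\ell$,
Player~2 can ensure the following event against $\alpha$ with probability at
least $1-\delta$:
\begin{quote}
$(*)$\quad $\theta$ is finite, $T$ is not visited before time $\theta$, and the
knowledge and the state at time $\theta$ form a null pair.
\end{quote}
Let $\alpha'$ follow $\alpha$ until time $\theta$ and then switch to $\alpha_t$,
where $t$ is the current knowledge. This is a strategy of Player~1 because $F$
is observable, and it is safe from $s$. So $\val_{\alpha'}(\ell)=0$, and some
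$\beta$ satisfies
$\mathbb{E}_\ell^{\alpha',\beta}[2^{-N}]\le\delta\eta/2$. If $\theta=\infty$ or
$T$ is visited before time $\theta$, then $2^{-N}\ge\frac12$. If $(*)$ fails in
the remaining way, then the conditional expectation of $2^{-N}$, given the play
up to time $\theta$, is at least $\eta/2$. Hence $(*)$ fails with probability at
most $\delta$. Since $\alpha$ and $\alpha'$ agree before time $\theta$, the claim
follows.

Now suppose that a null pair $(s,\ell)$ exists, and let $\alpha$ be almost
winning from $s$. Player~2 applies the claim repeatedly, to the current null
pair and the current residual of $\alpha$, with $\delta=\frac14,\frac18,\dots$
With probability at least $\frac12$, all these attempts succeed. Then the play
visits $F$ infinitely often and never visits $T$, a contradiction.
\end{proof}

\head{Orderings}
An \emph{ordering} of $s\in\W$ is a sequence $w=\ell_1\ldots\ell_k$ that lists
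each state of $s$ once. Let $A_0$ be the set of strategies that are safe from
$s$, and let $A_i$ be the set of maximizers of $\val_\alpha(\ell_i)$ among the
$\alpha\in A_{i-1}$. These sets are nonempty and compact, and $A_i$ depends only
on $s$ and $\ell_1\ldots\ell_i$. Fix a strategy $\alpha_w\in A_k$, and let $u_w$
be the restriction of $\val_{\alpha_w}$ to $s$.

\begin{lem}\label{lem:round}
Let $\alpha$ be safe from $s\in\W$. There is a nonempty set $R$ of orderings of
$s$ such that for every $\ell\in s$, either $u_w(\ell)=\val_\alpha(\ell)$ for
all $w\in R$, or $u_w(\ell)>\val_\alpha(\ell)$ for some $w\in R$.
\end{lem}

\begin{proof}
Take a longest sequence $\ell_1\ldots\ell_j$ of distinct states of $s$, possibly
empty, for which $\alpha\in A_j$. Let $R$ consist of the orderings that begin
with this sequence. For $w\in R$, both $\alpha$ and $\alpha_w$ lie in $A_j$, so
their values agree on $\ell_1,\dots,\ell_j$. For any other $\ell\in s$, take
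$w\in R$ in which $\ell$ comes next. For this ordering,
$\alpha\in A_j\setminus A_{j+1}$ by the choice of $j$, whereas
$\alpha_w\in A_{j+1}$. Hence $u_w(\ell)>\val_\alpha(\ell)$.
\end{proof}

Let $K=3\cdot n!\cdot n\,(|\Sigma|+1)$.

\begin{thm}[Almost winning with ordered knowledge]\label{thm:order}
There is a certificate with values in $\{1,\dots,K\}$ whose rankings have
exactly the sets of $\W$ as domains. From every $s\in\W$, Player~1 has an
almost-winning strategy whose memory is an ordering of her current knowledge.
In particular, fewer than $3\cdot n!$ memory states suffice.
\end{thm}

\begin{proof}
Let $w$ be an ordering of $s\in\W$, where $s\subseteq\gamma(o)$. For
$\sigma\in\Supp(\alpha_w(o))$, define the option
$e_{w,\sigma}=(\sigma,g_{w,\sigma})$, where $g_{w,\sigma}$ is the restriction of
$\val_{\alpha_w^{o\sigma}}$ to $\Post_\sigma(s)$. Let $X$ consist of all
rankings $u_w$ and all successors of all options $e_{w,\sigma}$. This set is
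finite. Each $f\in X$ is the restriction of some $\val_\alpha$ to a set
$s\in\W$ from which $\alpha$ is safe.

Fix such $f$, $s\subseteq\gamma(o)$, and $\alpha$. As $F$ is observable, either
$s\subseteq F$ or $s\cap F=\emptyset$. In the first case, let $R(f)$ be the set
of all orderings of $s$. In the second case, let $R(f)$ be given by
Lemma~\ref{lem:round}. We show that
\[
E(f)=\{e_{w,\sigma}\mid w\in R(f),\ \sigma\in\Supp(\alpha_w(o))\}
\]
is admissible for $f$. Let $\ell\in s\setminus T$, and put
\[
m(w,\sigma)=\min_{\mu\in\Delta(\ell,\sigma)}
\sum_{\ell'\in\Supp(\mu)}\mu(\ell')\,g_{w,\sigma}(\ell').
\]
By~\eqref{eq:step}, $u_w(\ell)$ is $c_\ell$ times the average of $m(w,\sigma)$
under $\alpha_w(o)$. If $m(w,\sigma)>f(\ell)$ for some $w\in R(f)$ and
$\sigma\in\Supp(\alpha_w(o))$, then every $\mu\in\Delta(\ell,\sigma)$ raises
$\ell$, and (A1) holds. So assume that $m(w,\sigma)\le f(\ell)$ for all these
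$w$ and $\sigma$.

If $\ell\in F$, take an ordering $w\in R(f)$ that begins with $\ell$. Then
\[
\best_s(\ell)=u_w(\ell)\le\tfrac12 f(\ell)\le\tfrac12\best_s(\ell),
\]
which contradicts Lemma~\ref{lem:positive}. Hence $\ell\notin F$, and
$u_w(\ell)\le f(\ell)$ for all $w\in R(f)$. By Lemma~\ref{lem:round}, equality
holds for all $w\in R(f)$. This forces $m(w,\sigma)=f(\ell)$ for all the pairs
$(w,\sigma)$ above. So $g_{w,\sigma}$ has mean at least $f(\ell)$ under every
$\mu\in\Delta(\ell,\sigma)$, and $\mu$ raises or keeps $\ell$. Thus (A2) holds,
and $X$ is a certificate.

There are at most $\sum_{k=1}^n n!/(n-k)!<3\cdot n!$ orderings, and each
contributes at most $n(|\Sigma|+1)$ values to $X$. Admissibility depends only on
comparisons between values, so the values can be renamed to lie in
$\{1,\dots,K\}$.

Finally, play $X$ by drawing $w\in R(f)$ uniformly and then $\sigma$ from
$\alpha_w(o)$. This strategy is almost winning by Lemma~\ref{lem:sound}. It needs
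to store only $w$, because $w$, $\sigma$, and the next observation determine the
next ranking, from which the next ordering is drawn.
\end{proof}

\noindent\emph{Remarks.}
Certificates refer only to supports, so $\W$ does not depend on the values of
the positive transition probabilities. The strategies of
Theorem~\ref{thm:order} update their memory at random; we make no claim about
finite memory with deterministic updates.

\section{Algorithms}

The proof of Theorem~\ref{thm:order} does not compute the values $u_w$. We now
search for a certificate directly.

\subsection{A fixed point on antichains}

Let $\mathcal{R}$ be the set of rankings with values in $\{1,\dots,K\}$. For
$X\subseteq\mathcal{R}$, let
\[
\Pre(X)=\{f\in\mathcal{R}\mid f\text{ has an admissible set of options over }X\}.
\]
This operator is monotone. Write $f\preceq f'$ if $\dom(f)\subseteq\dom(f')$ and
$f\le f'$ on $\dom(f)$.

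\begin{thm}[Symbolic solution]\label{thm:symbolic}
A knowledge set belongs to $\W$ if and only if it is the domain of a ranking in
$\nu X.\,\Pre(X)$. This fixed point can be computed in exponential time. All
its iterates are $\preceq$-downward closed, and are thus represented by the
antichains of their maximal elements.
\end{thm}

\begin{proof}
The certificates contained in $\mathcal{R}$ are the sets $X\subseteq\Pre(X)$, and
the greatest fixed point is the largest of them. So the first claim follows from
Lemma~\ref{lem:sound} and Theorem~\ref{thm:order}.

To test whether $f\in\Pre(X)$, start with all options for $\dom(f)$ over $X$.
Repeatedly delete an option $e$ if some $\ell\in\dom(f)\setminus T$ violates
(A1) for the remaining options, and lies in $F$ or outside $\Ok(f,e)$. By
induction, no member of an admissible set is ever deleted. The final set is
admissible if it is nonempty. There are at most $(K+1)^n$ rankings and
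$|\Sigma|K^n$ options to consider, so the whole computation takes time
polynomial in $|G|$ and $(K+1)^n$.

Let $X$ be downward closed, and let $f\preceq f'\in\Pre(X)$. Take an admissible
set for $f'$ and restrict each option $(\sigma,g)$ to $\Post_\sigma(\dom(f))$.
The restricted options are over $X$. A distribution that raises or keeps a state
for $f'$ does the same for $f$. Hence $f\in\Pre(X)$.
\end{proof}

\subsection{A faster algorithm}

Only the relative order of the ranks in two consecutive rounds matters. We use
this to define a game $H$ of perfect information between Eve and Adam, whose
positions are the knowledge sets. A round from $s$ has four steps.
\begin{enumerate}
\item Eve chooses a set $U$ with
$(s\cap F)\setminus T\subseteq U\subseteq s\setminus T$.
\item Adam chooses $x\in U\cup\{\bot\}$.
\item Eve chooses a ranking $f$ on $s$ and an option $e=(\sigma,g)$ for $s$, both
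with values in $\{1,\dots,2n\}$. They must satisfy
$s\setminus(T\cup U)\subseteq\Ok(f,e)$, and $x\in\Up(f,e)$ if $x\ne\bot$. She
loses if there is no such choice.
\item Adam chooses the next position $t\in\Succ(s,\sigma)$. The round has the
\emph{label} $(f,g|_t)$.
\end{enumerate}
Given the labels $(f_0,g_0)(f_1,g_1)\ldots$ of a play, a \emph{thread} is a
finite or infinite sequence of states $\ell_i\ell_{i+1}\ldots$, starting in any
round $i$, such that $g_j(\ell_{j+1})\ge f_j(\ell_j)$ at each step, both sides
being defined. A step is \emph{strict} if the inequality is strict. Eve wins if
no thread has infinitely many strict steps.

A nondeterministic B\"uchi automaton with $2n+1$ states recognizes the label
sequences won by Adam: it waits, then guesses a thread, and records whether the
last step was strict. A B\"uchi automaton with $m$ states can be converted into
a deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$
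priorities, in time polynomial in the size of the result~\cite{Pit07}. There are
$2^{O(n\log n)}$ labels. So the product of $H$ with this automaton is a parity
game with $2^{O(n\log n)}|\Sigma|$ vertices and $O(n)$ priorities.

\begin{lem}\label{lem:H}
Eve wins $H$ from $s$ if and only if $s\in\W$.
\end{lem}

\begin{proof}
Let $s\in\W$. Eve holds a ranking $f$ from the certificate of
Theorem~\ref{thm:order}, whose domain is the current position. She chooses for
$U$ the states outside $T$ that satisfy (A1). She answers $x$ with an option
$(\sigma,g)\in E(f)$ that witnesses (A1) for $x$, or with any option in $E(f)$ if
$x=\bot$. She announces $f$ and $g$ after renaming their values jointly, in an
order-preserving way, into $\{1,\dots,2n\}$, and then holds $g|_t$. Along a
thread, the ranks in the certificate never decrease, and they increase at strict
steps. So she wins.

Conversely, suppose that Eve wins from $s$, and fix a positional winning strategy
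in the product parity game. Let $P$ be the finite set of its vertices that are
reachable under this strategy at the start of a round. For $p\in P$ and a state
$\ell$ in the position of $p$, let $d_p(\ell)$ be the supremum of the number of
strict steps of a finite thread that starts in $\ell$, along a play from $p$
consistent with the strategy. This number is finite. Otherwise some thread would
repeat a pair of a vertex and a state with a strict step in between, and Adam
would win by repeating this cycle forever.

Put $h_p=-d_p$. Suppose that a round leads from $p$ to $p'$ with label
$(f,g|_t)$, and let $\ell'\in t$. Then $g(\ell')\ge f(\ell)$ implies
$h_{p'}(\ell')\ge h_p(\ell)$, and $g(\ell')>f(\ell)$ implies
$h_{p'}(\ell')>h_p(\ell)$. For each choice $x$ of Adam at $p$, replace Eve's
option $e=(\sigma,g)$ by $e'=(\sigma,g')$, where $g'$ agrees on each
$t\in\Succ(\dom(f),\sigma)$ with $h_{p'}$, for the vertex $p'$ reached when Adam
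chooses $t$. Then $\Up(f,e)\subseteq\Up(h_p,e')$ and
$\Ok(f,e)\subseteq\Ok(h_p,e')$. For the set of these options $e'$, the states in
$U$ satisfy (A1), and the other states outside $T$ satisfy (A2). So
$\{h_p\mid p\in P\}$ is a certificate, and $s\in\W$ by Lemma~\ref{lem:sound}.
\end{proof}

\begin{thm}[Complexity of almost winning]\label{thm:time}
The almost-winning problem for objectives $\Pair(F,T)$ with $F$ observable can be
solved in time $2^{O(n\log n)}\cdot|G|^{O(1)}$. It is \EXP-complete, already for
coB\"uchi objectives on nonstochastic game structures.
\end{thm}

\begin{proof}
A parity game with $V$ vertices and at most $\log_2 V$ priorities can be solved
in time polynomial in $V$~\cite{CJKLS17}. After padding with $2^{O(n)}$ vertices,
this applies to the product game, and Lemma~\ref{lem:H} gives the upper bound.
Almost winning is \EXP-hard for reachability objectives on nonstochastic
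structures~\cite[Section~5]{CDHR07}. Making the target states absorbing turns
such an objective into a coB\"uchi objective.
\end{proof}

The theorem also decides whether Player~2 can reach a set, observable or not,
with probability arbitrarily close to~1 against every strategy of Player~1.

\begin{cor}
For $B\subseteq L$, it is decidable in time $2^{O(n\log n)}\cdot|G|^{O(1)}$
whether
$\sup_\alpha\inf_\beta\Pr_{l_0}^{\alpha,\beta}(\text{$B$ is never visited})>0$.
\end{cor}

\begin{proof}
Assume $l_0\notin B$. Merge $B$ into one state $\bad$ that has its own
observation and leads back to $l_0$, and consider $\Pair(\{\bad\},\emptyset)$. If
some $\alpha$ guarantees probability $\varepsilon>0$, then Player~1 almost wins by
restarting $\alpha$ after each visit to $\bad$. Otherwise, against any strategy,
Player~2 can force the $j$-th visit to $\bad$ with conditional probability at
least $1-2^{-j-1}$, so Player~1 does not almost win.
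\end{proof}

\section{Lower Bounds}

All game structures constructed in this section are nonstochastic.

\subsection{The decidability border}

Fix an $\omega$-regular language $\Omega\subseteq C^\omega$ over a finite set $C$
of colors. An instance of $\Almost(\Omega)$ is a game structure with a coloring
$\Obs\to C$. The question is whether Player~1 almost wins for the set of plays
whose color sequence lies in $\Omega$.

In a deterministic parity automaton, a \emph{loop} is the set of states of a
nonempty closed walk. It is \emph{accepting} if its least priority is even, and
\emph{rejecting} otherwise. The next lemma is a case of the results
of~\cite{Wag79,NW98}; we include the short proof.

\begin{lem}\label{lem:flower}
Suppose that no deterministic parity automaton with priorities in $\{0,1,2\}$
recognizes $\Omega$. Then there are nonempty words $u,w_1,w_2,w_3$ such that
$u\,w_{i_1}w_{i_2}\ldots\in\Omega$ if and only if the least index that occurs
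infinitely often is~$2$.
\end{lem}

\begin{proof}
Take a deterministic parity automaton for $\Omega$ with all states reachable.
Suppose that it has loops $S_3\subseteq S_2\subseteq S_1$ of which only $S_2$ is
accepting. Let $u$ lead to a state $q\in S_3$, and let $w_i$ label a closed walk
from $q$ that visits exactly $S_i$. These words are as required.

Suppose that there is no such chain. Give a state the new priority $0$ if it lies
in no rejecting loop, $2$ if it lies in an accepting loop that is contained in a
rejecting loop, and $1$ otherwise. Note that if a loop $S$ is covered by loops of
one type that all meet $S$, then their union is a loop of that type. So an
accepting loop without new priority $0$ is contained in a rejecting loop, and has
only new priority $2$. A rejecting loop has no new priority $0$. If it had only
new priority $2$, it would be contained in an accepting loop that is contained in
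a rejecting loop, which is excluded. So it has a state of new priority $1$. The
new priorities thus define $\Omega$, a contradiction.
\end{proof}

\begin{thm}[Classification of $\omega$-regular objectives]\label{thm:border}
If a deterministic parity automaton with priorities in $\{0,1,2\}$ recognizes
$\Omega$, then $\Almost(\Omega)$ is in \EXP. Otherwise $\Almost(\Omega)$ is
undecidable, even for nonstochastic game structures.
\end{thm}

\begin{proof}
In the first case, take the product of the game with the automaton. The state of
the automaton is determined by past observations, so it can be made observable,
and Theorem~\ref{thm:time} applies.

In the second case, we reduce from the value-1 problem, which is
undecidable~\cite{GO10}: given a probabilistic finite automaton with rational
probabilities, does it accept words with probability arbitrarily close to~1? Let
$d$ be a common denominator of the probabilities. Write the transitions as a
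function $\delta:Q\times A\times\mathbb{Z}_d\to Q$ whose last argument is drawn
uniformly.

The game stores a hidden state $q\in Q$, initially the initial state $q_0$. In
each step, Player~2 first chooses a hidden $i\in\mathbb{Z}_d$. Then Player~1 plays
a pair $(a,j)\in A\times\mathbb{Z}_d$ or the letter $\#$. A pair replaces $q$ by
$\delta(q,a,i+j)$ and gives signal $3$. The letter $\#$ gives signal $2$ if $q$ is
accepting and signal $1$ otherwise, and resets $q$ to $q_0$. Take the words of
Lemma~\ref{lem:flower}. The game begins with a path colored $u$, and a step with
signal $k$ is stretched over $|w_k|$ rounds colored $w_k$, which reveal only $k$.
So Player~1 wins a play if and only if signal $1$ occurs finitely often and
signal $2$ infinitely often.

Suppose that the value is $1$. Player~1 plays $x_1\#x_2\#\ldots$, where $x_m$ is
accepted with probability at least $1-2^{-m}$, and draws each $j$ uniformly. The
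simulation is then faithful whatever Player~2 does, and she almost wins by the
Borel--Cantelli lemma. Suppose that the value is $1-\eta<1$. Player~2 draws each
$i$ uniformly. Given all that Player~1 has seen, each $\#$ then gives signal $1$
with probability at least $\eta$. Almost surely, either $\#$ is played finitely
often or signal $1$ occurs infinitely often, and she loses.
\end{proof}

\subsection{Memory and time}

\noindent\emph{Idea of the reductions.}
There are $k$ cards on $k$ positions, and Player~2 shuffles them in full view.
Player~1 must keep asserting that one card is below another. Player~2 has a
hidden token that may jump along any asserted pair, and each jump produces a bad
observation with probability $\frac12$. If the assertions follow one linear
order, then there are fewer than $k$ jumps. If they keep forming a cycle, then
the token can jump forever.

\head{Order games}
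An \emph{order game} is given by a number $k$, a nonempty set $\Gamma$ of
permutations of the positions $1,\dots,k$, and a set $A$ of moves. Each $a\in A$
\emph{asserts} a set $D_a$ of ordered pairs of distinct positions. We put
$\rho(0)=0$ for $\rho\in\Gamma$. The states are the initial state $\bad$, which
has its own observation, and the triples
$(p,b,\rho)\in\{0,\dots,k\}\times\{0,1,\bot\}\times\Gamma$, with observation
$\rho$. The letters are the pairs $(a,c)\in A\times\{0,1\}$. The objective is to
visit $\bad$ finitely often.

From $\bad$, Player~2 moves to a state $(0,\bot,\rho)$. From $(p,b,\rho)$, the
letter $(a,c)$ leads to $\bad$ if $b=c$. Otherwise Player~2 chooses
$\rho'\in\Gamma$ and does one of the following:
\begin{itemize}
\item he \emph{waits}, and moves to $(\rho'(p),\bot,\rho')$;
\item if $p=0$, he \emph{enters}, and moves to $(p',\bot,\rho')$ for any position
$p'$;
\item if $(p,p')\in D_a$, he \emph{jumps}, and moves to $(\rho'(p'),b',\rho')$ for
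a bit $b'$ of his choice.
\end{itemize}
A \emph{phase} lasts from a visit to $\bad$ until the next one, if any. At its
first triple we put one card on each position, and each later permutation moves
the cards. An asserted pair of positions is read as the pair of cards on them.
The \emph{idle run} of a phase is the random run in which Player~2 always waits
and draws the permutations uniformly and independently. Let $D$ be the random set
of pairs of cards that are asserted infinitely often in the idle run.

\begin{lem}\label{lem:order}
\begin{enumerate}
\item If in each phase all asserted pairs of cards agree with one linear order,
and Player~1 draws her bits $c$ uniformly, then she almost wins.
\item Suppose that in every phase that can be reached with positive probability
under $\alpha$, the set $D$ almost surely contains a cycle. Then $\alpha$ is not
almost winning.
\end{enumerate}
\end{lem}

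\begin{proof}
(1) A phase has fewer than $k$ jumps, and each leads to $\bad$ with probability
$\frac12$. So each phase is the last one with conditional probability at least
$2^{-k}$.

(2) Consider the start of the $j$-th phase, and let $\delta=2^{-j-1}$. The
variable $D$ takes finitely many values. By L\'evy's zero--one law, there is a
time at which it can be predicted from the idle run so far with error probability
at most $\delta$. Player~2 draws permutations as in the idle run and waits until
this time. He then enters at a card on a cycle of the predicted set, and jumps
along the cycle whenever possible, with uniform independent bits $b'$.

Until $\bad$ occurs, Player~1 sees the same as in the idle run. So we may generate
the idle run first, which fixes the times of the jumps, and draw the bits $b'$
afterwards. If the prediction is correct, there are infinitely many such times,
and almost surely some $b'$ equals the next bit of Player~1. Thus the phase ends
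with probability at least $1-\delta$. With probability at least $\frac12$, all
phases end.
\end{proof}

\begin{thm}[Memory]\label{thm:memory}
For every $k\ge3$, there is a nonstochastic coB\"uchi game with $6k+7$ states and
four letters that Player~1 almost wins, but not with fewer than $k!$ memory
states.
\end{thm}

\begin{proof}
Let $\Gamma$ consist of the transposition $(1\,2)$ and the cycle
$(1\,2\,\cdots\,k)$, which generate all permutations. There are two moves, which
assert the pair $(1,2)$ and the pair $(2,1)$, respectively. Player~1 almost wins
by tracking the cards and following a fixed order on them
(Lemma~\ref{lem:order}(1)).

Consider a strategy with memory $M$, where $|M|<k!$. In the idle run of any phase,
the memory state and the arrangement of the cards form a finite Markov chain.
Almost surely it enters a bottom strongly connected component $S$ and takes all
its transitions infinitely often. Then $D$ is the set of pairs asserted in $S$. By
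Lemma~\ref{lem:order}(2), it suffices to show that this set has a cycle.

Suppose that it has none. Every arrangement occurs in $S$, so any two cards are
compared, and $D$ is a linear order. Since $|M|<k!$, two different arrangements
occur in $S$ with the same memory state. There are positions $i,j$ whose cards are
ordered one way by $D$ in the first arrangement, and the other way in the second.
Take a sequence of permutations that brings $i,j$ to $1,2$. Take also a sequence
of letters and memory states that has positive probability along it, followed by
one more letter. Both sequences can be followed from both arrangements without
leaving $S$. In one of the two cases the last letter asserts a pair opposite to
$D$, a contradiction.
\end{proof}

A strategy that depends only on the knowledge has at most $2^n$ memory states, and
$k!>2^{6k+7}$ for large $k$. So the theorem of~\cite{CDHR07} on positional almost
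winning in the subset construction fails for coB\"uchi objectives.

The Exponential Time Hypothesis~\cite{IP01} implies that satisfiability of 3-CNF
formulas with $m$ variables cannot be decided in time $2^{o(m)}$.

\begin{thm}[Time]\label{thm:eth}
Under the Exponential Time Hypothesis, the almost-winning problem for
nonstochastic coB\"uchi games cannot be solved in time
$2^{o(n\log n)}\cdot|G|^{O(1)}$.
\end{thm}

\begin{proof}
Take a 3-CNF formula with $m$ variables, $m$ large, and clauses
$C_0,\dots,C_{h-1}$, where $h=O(m^3)$. Split the variables into $r=O(m/\log m)$
groups of size at most $\frac12\log_2m$. Each group has at most $\sqrt m\le r$
assignments, which we number by elements of $\{1,\dots,r\}$.

We define an order game with positions $y_0,\dots,y_r,z_1,\dots,z_r$, in which
$\Gamma$ contains only the identity. There is a move $(j,i,p)$ whenever assignment
$p$ of group $i$ makes a literal of $C_j$ true. It asserts
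$(y_0,y_1),\dots,(y_{r-1},y_r)$, together with $(y_{p-1},z_i)$ and $(z_i,y_p)$. A
set of moves asserts an acyclic relation if and only if it uses at most one
assignment of each group.

We force Player~1 to go through the clauses cyclically. Add states $(t,x)$, where
$t$ indexes the $O(\log h)$ bits of a clause number and $x\in\{0,1\}$. They have
the same observation as the triples. Add also an absorbing state that has its own
observation and belongs to $F$. From $\bad$, Player~2 may now also move to any
state $(t,0)$. From $(t,x)$, a move with clause number $j$ leads to the absorbing
state if bit $t$ of $j$ differs from $x$. Otherwise it leads to $(t,x')$, where
$x'$ is bit $t$ of $(j+1)\bmod h$. If Player~1 uses the clause numbers
$0,1,\dots,h-1,0,\dots$ in each phase, then the absorbing state is never reached.
If she deviates with positive probability in the idle run of a reachable phase,
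then Player~2 reaches it with positive probability, by monitoring a bit of the
first deviation.

If the formula is satisfiable, Player~1 goes through the clauses with moves taken
from one satisfying assignment, and almost wins by Lemma~\ref{lem:order}(1). If it
is not, an almost-winning strategy would have to play a move for every clause
infinitely often in each idle run. The moves played infinitely often would then
use two assignments of some group. So $D$ would contain a cycle, contradicting
Lemma~\ref{lem:order}(2). The game has size $m^{O(1)}$ and $n=O(m/\log m)$ states.
Hence $n\log n=O(m)$, and the theorem follows.
\end{proof}

\end{document}
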